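\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pp}{{[-\pi,\pi]_{\mathrm{per}}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\llog}{\log(1+\epsilon^{-1})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convergence of Rigged Dynamic Mode Decomposition:\\ A Short Proof without Cutoffs or Eigenfunction Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rigged Dynamic Mode Decomposition (Rigged DMD), due to Colbrook, Drysdale, and Horning, approximates generalized eigenfunctions of unitary Koopman operators by wave packets. We give a short, self-contained proof of its main theorem, the high-order convergence of Koopman modes. The rates come from subtracting one trigonometric polynomial from the spectral density. The eigenfunction comes from the wave packets themselves, through Fatou's lemma and the Hahn--Banach theorem. No cutoff functions, polynomial moment estimates, or nuclear spectral theorem are needed. The rates hold at every spectral parameter satisfying the regularity hypothesis. The limit is given by a generalized eigenfunction outside a null set that is independent of the test function. An example shows that such an exceptional set, which the original statement leaves implicit, is unavoidable. We also give a brief proof that the data-driven resolvent used by the algorithm converges.
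\end{abstract}

\section{Introduction}

Let $\mathbf{F}$ be an invertible, measure-preserving map of a measure space $(\Omega,\omega)$, generating the dynamics
\[
\mathbf{x}_{n+1}=\mathbf{F}(\mathbf{x}_n),\qquad n=0,1,2,\ldots.
\]
The \emph{Koopman operator} $\K g=g\circ\mathbf{F}$ is unitary on $\Hs=L^2(\Omega,\omega)$. Its eigenfunctions are observables that oscillate at a single frequency. When the spectrum is continuous, such observables must be sought among distributions. How accurately can these \emph{generalized eigenfunctions} be approximated by ordinary functions?

Rigged DMD \cite{CDH} does this in two stages. It first approximates the resolvent of $\K$ from trajectory data. It then combines resolvent samples into a \emph{wave packet} $g_\theta^\epsilon$, whose spectral content is concentrated at distance of order $\epsilon$ from $e^{i\theta}$. The main theorem \cite[Theorem 5.6]{CDH} gives explicit high-order rates for the convergence of $g_\theta^\epsilon$ to a generalized eigenfunction. Its proof expands the wave packet by the nuclear spectral theorem, changes basis in the generalized eigenspaces, and then invokes a theorem of Colbrook and Townsend on smoothed measures.

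This paper proves the theorem directly from the definitions, using two observations.
\begin{itemize}
\item The smoothing kernels nearly reproduce $1,e^{i\theta},\ldots,e^{i(m-1)\theta}$. We therefore take the Taylor approximation of the density from the span of these functions. It is already periodic, so nothing has to be localized.
\item The unnormalized residual $\|(\K-e^{i\theta})g_\theta^\epsilon\|$ tends to zero for every $g$ and every $\theta$. Hence any continuous extension of the limit of the wave packets is automatically a generalized eigenfunction.
\end{itemize}

Section~\ref{sec:background} fixes the setting. Section~\ref{sec:packets} states the theorem and relates it to earlier work, and Section~\ref{sec:data} treats the data-driven stage. Section~\ref{sec:example} exhibits an exceptional spectral parameter. The whole proof of the main theorem is in Appendix~\ref{app:main}.

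\section{Background: Koopman operators on rigged Hilbert spaces}\label{sec:background}

\subsection{Spectral measures}

Inner products are linear in the first argument. We write $\pp$ for the periodic interval, and $|\theta|$ for the distance from $\theta$ to $0$ in it. The spectral theorem gives a projection-valued measure $\E$ on $\pp$ with $\K=\int e^{i\theta}\dd\E(\theta)$. For $g,\phi\in\Hs$, set
\[
\xi_{g,\phi}(A)=\ip{\E(A)g}{\phi},\qquad \xi_g=\xi_{g,g}.
\]
The total variation satisfies $\|\xi_{g,\phi}\|\le\|g\|\|\phi\|$. If $\xi_g(A)=0$, then $\E(A)g=0$, so $\xi_{g,\phi}\ll\xi_g$. The densities of the absolutely continuous parts of $\xi_{g,\phi}$ and $\xi_g$ are denoted by $\rho_{g,\phi}$ and $\rho_g$.

\subsection{Generalized eigenfunctions}

As in \cite[Section 2.4]{CDH}, let $\Ss$ be a countably Hilbert nuclear space, densely and continuously embedded in $\Hs$, with $\K\Ss\subset\Ss$. In particular, $\Ss$ is a Fr\'echet space. By the definition of nuclearity \cite[Ch.~I, \S3]{GV}, the embedding is a nuclear map. That is, there are vectors $e_j\in\Hs$, linear functionals $\ell_j$, and a continuous norm $q$ on $\Ss$ such that
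\begin{equation}\label{eq:nuclear}
\phi=\sum_{j}\ell_j(\phi)e_j\ \text{ in }\Hs,\qquad |\ell_j(\phi)|\le q(\phi),\qquad \sum_j\|e_j\|<\infty\qquad(\phi\in\Ss).
\end{equation}

Let $\Ss^*$ be the space of continuous conjugate-linear functionals on $\Ss$. The pairing $\ip{u}{\phi}$ extends the inner product, and is written $\langle u|\overline{\phi}\rangle$ in \cite{CDH}. We call $u\in\Ss^*$ a \emph{generalized eigenfunction} for $\lambda$, where $|\lambda|=1$, if
\begin{equation}\label{eq:eig}
\ip{u}{\phi-\overline{\lambda}\K\phi}=0\qquad\forall\phi\in\Ss.
\end{equation}
Replacing $\phi$ by $\K^*\phi$ gives $\ip{u}{\K^*\phi}=\lambda\ip{u}{\phi}$ whenever $\K^*\phi\in\Ss$, which is the form used in \cite{CDH}. As there, $u=0$ is allowed.

\section{Wave packets and their limits}\label{sec:packets}

\subsection{High-order kernels}

We use the kernels of \cite[Definition 5.2]{CDH}.

\begin{definition}[$m$th order periodic kernel]
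Continuous functions $K_\epsilon$ on $\pp$, $0<\epsilon\le1$, form an \emph{$m$th order kernel} if $\int_{-\pi}^\pi K_\epsilon(\theta)\dd\theta=1$ and, for some constant $C_K$,
\begin{align}
\left|\int_{-\pi}^{\pi}K_\epsilon(-\theta)e^{ij\theta}\dd\theta-1\right|&\le C_K\,\epsilon^m\llog, &&j=1,\ldots,m-1,\label{eq:fourier}\\
|K_\epsilon(\theta)|&\le \frac{C_K\,\epsilon^m}{(\epsilon+|\theta|)^{m+1}}, &&\theta\in\pp.\label{eq:decay}
\end{align}
\end{definition}

The normalization gives \eqref{eq:fourier} for $j=0$ as well, and \eqref{eq:decay} gives $\|K_\epsilon\|_{L^1}\le 2C_K/m$. The wave packet of $g\in\Hs$ is
\[
g_\theta^\epsilon=\int_\pp K_\epsilon(\theta-\varphi)\dd\E(\varphi)\,g,\qquad\text{so that}\qquad \ip{g_\theta^\epsilon}{\phi}=[K_\epsilon*\xi_{g,\phi}](\theta).
\]

\subsection{Convergence theorem}

For a closed interval $\I$, $n\in\mathbb{N}\cup\{0\}$, and $\alpha\in[0,1]$, let $\mathcal{C}^{n,\alpha}(\I)$ consist of the $n$ times continuously differentiable functions with
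\[
\|\rho\|_{\mathcal{C}^{n,\alpha}(\I)}=\max_{0\le r\le n}\,\sup_{\I}|\rho^{(r)}|+\sup_{x\ne y\in\I}\frac{|\rho^{(n)}(x)-\rho^{(n)}(y)|}{|x-y|^\alpha}<\infty.
\]
Fix $g\in\Hs$ and a Borel representative $\rho_g:\pp\to[0,\infty)$. We call $\phi\in\Ss$ \emph{regular at $\theta_0$} if, for some $\eta\in(0,\pi)$, $n$, and $\alpha$,
\begin{equation}\label{eq:hyp}
\xi_g\text{ is absolutely continuous on }\I=[\theta_0-\eta,\theta_0+\eta]\quad\text{and}\quad\rho_{g,\phi}\in\mathcal{C}^{n,\alpha}(\I).
\end{equation}
The first condition holds if the spectrum of $\K$ is absolutely continuous on $\I$, as is assumed in \cite{CDH}. The constants hidden in $\lesssim$ depend only on $C_K$, $m$, and $n+\alpha$.

\begin{theorem}[Convergence of Koopman modes]\label{thm:main}
Let $\{K_\epsilon\}$ be an $m$th order kernel and let $g\in\Hs$.
\begin{itemize}
\item[\rm(i)] Whenever \eqref{eq:hyp} holds, $\ip{g_{\theta_0}^\epsilon}{\phi}\to\rho_{g,\phi}(\theta_0)$ as $\epsilon\downarrow0$, and for $0<\epsilon\le1$,
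\begin{multline}\label{eq:rate}
\left|\ip{g_{\theta_0}^\epsilon}{\phi}-\rho_{g,\phi}(\theta_0)\right|\lesssim\frac{\epsilon^m\|\xi_{g,\phi}\|}{(\epsilon+\eta)^{m+1}}\\
+\begin{cases}
\|\rho_{g,\phi}\|_{\mathcal{C}^{n,\alpha}(\I)}(1+\eta^{-(n+\alpha)})\,\epsilon^{n+\alpha},&n+\alpha<m,\\
\|\rho_{g,\phi}\|_{\mathcal{C}^{m-1,1}(\I)}(1+\eta^{-m})\,\epsilon^m\llog,&n+\alpha\ge m.
\end{cases}
\end{multline}
\item[\rm(ii)] There are a set $\Theta\subset\pp$ of full Lebesgue measure and generalized eigenfunctions $u_\theta\in\Ss^*$ for $e^{i\theta}$, $\theta\in\Theta$, such that
\begin{equation}\label{eq:identify}
\rho_{g,\phi}(\theta_0)=\rho_g(\theta_0)\ip{u_{\theta_0}}{\phi}
\end{equation}
for every $\theta_0\in\Theta$ and every $\phi\in\Ss$ regular at $\theta_0$. The set $\Theta$ contains each $\theta_0$ at which $\rho_g(\theta_0)>0$ and all $\phi\in\Ss$ are regular.
\end{itemize}
\end{theorem}

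\begin{proof}
The proof is given in Appendix~\ref{app:main}.
\end{proof}

Substituting \eqref{eq:identify} into \eqref{eq:rate} gives the inequality of \cite[Theorem 5.6]{CDH}, with the same dependence on $\epsilon$ and $\eta$. The second case is stated there with the $\mathcal{C}^m$ norm, which dominates the $\mathcal{C}^{m-1,1}$ norm up to a constant.

The statement in \cite{CDH} mentions no exceptional set. However, the family $u_\theta$ used there is specified by $\mathrm{d}\xi_{g,\phi}=\ip{u_\theta}{\phi}\dd\xi_g$, which yields \eqref{eq:identify} only almost everywhere. Section~\ref{sec:example} shows that the statement is false if read as applying to every $\theta_0$. No valid case is lost in Theorem~\ref{thm:main}, because part (i) has no exceptional set. Indeed, when $n+\alpha>0$, part (i) shows that the inequality of \cite{CDH} holds for a given $\theta_0$ and a given functional $u_{\theta_0}$ exactly when \eqref{eq:identify} does. This applies equally to the family used in \cite{CDH}.

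\subsection{Connections with previous work}

The estimate \eqref{eq:rate} for general complex measures is due to Colbrook and Townsend \cite[Theorem 3.1]{CT}, following the real-line analysis in \cite{CHT}. Their proof splits the density with a smooth cutoff and controls the H\"older norm of the localized piece. It then expands that piece in powers of $\theta$, so \eqref{eq:fourier} must first be converted into bounds on polynomial moments of the kernel. Our choice of Taylor approximation removes the splitting, the norm estimate, and the conversion. Measuring smoothness by approximation at a single point is a classical idea, used systematically by Calder\'on and Zygmund \cite{CZ}.

Generalized eigenfunctions were obtained by differentiating spectral measures by Gelfand and Kostyuchenko \cite{GK}, and our use of the summability in \eqref{eq:nuclear} comes from that theory. Derzko \cite{Derzko} recovered them as boundary values of the resolvent. Colbrook, Horning, and Xie \cite{CHX} proved almost-everywhere convergence and rates for wave packets of self-adjoint operators, building on the nuclear spectral theorem. The residual integral below also appears in the proof of \cite[Theorem 5.8]{CDH}, where it is normalized and estimated under additional hypotheses. We use it without normalization to \emph{construct} the eigenfunction. This replaces the expansion theorem and the change of basis, and requires no differentiation of measures. None of the results discussed in this subsection is used in our proofs.

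\section{The data-driven resolvent}\label{sec:data}

For the rational kernels of \cite{CDH}, a wave packet is a finite linear combination of $g$ and vectors $(\K-z)^{-1}g$ with $|z|\ne1$. Rigged DMD approximates these vectors by measure-preserving extended DMD (mpEDMD) \cite{mp}. The convergence of this stage is independent of Theorem~\ref{thm:main}, and it too has a short proof.

Let $\psi_1,\ldots,\psi_N\in\Hs$ be linearly independent with span $V_N$, and write $\Psi\mathbf{c}=\sum_k c_k\psi_k$. From $M$ snapshots one forms matrices $\mathbf{G}$ and $\mathbf{A}$, which are assumed to satisfy
\begin{equation}\label{eq:quad}
\mathbf{G}_{jk}\to\ip{\psi_k}{\psi_j},\qquad \mathbf{A}_{jk}\to\ip{\K\psi_k}{\psi_j}\qquad\text{as }M\to\infty.
\end{equation}
Given a factorization $\mathbf{G}=\mathbf{R}^*\mathbf{R}$ and a singular value decomposition $(\mathbf{R}^{-1})^*\mathbf{A}\mathbf{R}^{-1}=\mathbf{U}_2\mathbf{\Sigma}\mathbf{U}_1^*$, the mpEDMD matrix is $\mathbf{K}=\mathbf{R}^{-1}\mathbf{U}_2\mathbf{U}_1^*\mathbf{R}$. Multiplying out gives
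\begin{equation}\label{eq:polar}
\mathbf{K}^*\mathbf{G}\mathbf{K}=\mathbf{G},\qquad \mathbf{K}^*\mathbf{A}=\mathbf{R}^*\mathbf{U}_1\mathbf{\Sigma}\mathbf{U}_1^*\mathbf{R}\succeq0.
\end{equation}

\begin{theorem}[Convergence of the resolvent; {\cite[Theorem 4.1]{CDH}}]\label{thm:res}
Assume \eqref{eq:quad}, and that $\operatorname{dist}(h,V_N)\to0$ for each $h\in\Hs$. If $|z|\ne1$ and $\Psi\mathbf{g}_N\to g$ in $\Hs$, then
\[
\lim_{N\to\infty}\limsup_{M\to\infty}\left\|(\K-z)^{-1}g-\Psi(\mathbf{K}-z)^{-1}\mathbf{g}_N\right\|=0.
\]
\end{theorem}

\begin{proof}
The proof is given in Appendix~\ref{app:res}.
\end{proof}

The identification of the large-data limit with a polar factor is from \cite{mp}. We then use the standard consistency and stability argument, in place of the Neumann series and the convergence of powers and adjoints used in \cite{CDH}.

\section{Example: An exceptional spectral parameter}\label{sec:example}

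A smooth, positive spectral density does not guarantee a nonzero generalized eigenfunction at every point. Take $\Omega=\mathbb{Z}$ with counting measure and $\mathbf{F}(x)=x+1$. The Fourier transform $\hat f(\theta)=(2\pi)^{-1/2}\sum_x f(x)e^{-ix\theta}$ turns $\K$ into multiplication by $e^{i\theta}$, so the spectrum is absolutely continuous. The map
\[
[Wf](t)=\sqrt{\pi}\,\operatorname{sech}(t)\,\hat f(\pi\tanh t)
\]
is unitary from $\Hs$ onto $L^2(\mathbb{R})$, and it turns $\K$ into multiplication by $\kappa(t)=\exp(i\pi\tanh t)$.

Let $\Ss$ be the preimage under $W$ of the Schwartz space. It is countably Hilbert, nuclear, and closed under complex conjugation. All derivatives of $\kappa$ are bounded, so $\K$ and $\K^*$ act continuously on $\Ss$. Let $g=\phi$ be the indicator function of $\{0\}$. Then $Wg=2^{-1/2}\operatorname{sech}$, so $g\in\Ss$, and $\rho_{g,\phi}\equiv1/(2\pi)$. Thus \eqref{eq:hyp} holds at $\theta_0=\pi$ for all $n$ and $\alpha$, and
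\[
\ip{g_\pi^\epsilon}{\phi}=\frac{1}{2\pi}\qquad\text{for all }\epsilon.
\]
By \eqref{eq:eig}, a generalized eigenfunction $u$ for $\lambda=-1$ vanishes on $(I+\K)\Ss$. Since $1+\kappa$ has no real zeros, $W(I+\K)\Ss$ contains $C_c^\infty(\mathbb{R})$, which is dense in the Schwartz space. Hence $u=0$, and no choice of $u_\pi$ makes $\rho_g(\pi)\ip{u_\pi}{\phi}$ the limit of $\ip{g_\pi^\epsilon}{\phi}$.

\section{Conclusions}

The convergence of Koopman modes in Rigged DMD rests on two separate facts. The rate is a scalar estimate, obtained from one trigonometric polynomial. The eigenvalue equation follows from a vanishing residual and needs no regularity. Nuclearity serves only to make the limit continuous at almost every spectral parameter. It would be useful to know when the time-delay riggings of \cite[Section 6]{CDH} give this continuity at a prescribed parameter.

\appendix

\section{Convergence of the wave packets}\label{app:main}

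\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Translate so that $\theta_0=0$, and write $\xi=\xi_{g,\phi}$ and $\rho=\rho_{g,\phi}$. If $n+\alpha\ge m$, replace $(n,\alpha)$ by $(m-1,1)$. Then $n\le m-1$ and $s:=n+\alpha\le m$. Set $B=\|\rho\|_{\mathcal{C}^{n,\alpha}(\I)}$, and let $\delta=\epsilon^s$ if $s<m$ and $\delta=\epsilon^m\llog$ if $s=m$.

Choose $p(\theta)=\sum_{j=0}^n c_je^{ij\theta}$ with $p^{(r)}(0)=\rho^{(r)}(0)$ for $r=0,\ldots,n$. This is a Vandermonde system with nodes $0,i,\ldots,ni$, so it is solvable, with $\sum_j|c_j|\lesssim B$. Put $f=\mathbf{1}_\I\rho-p$. On $\I$, the function $f$ and its first $n$ derivatives vanish at $0$, and $|f^{(n)}(\theta)|\lesssim B|\theta|^\alpha$. Integrating $n$ times gives $|f(\theta)|\lesssim B|\theta|^s$. Outside $\I$, we have $|f|=|p|\lesssim B\le B(|\theta|/\eta)^s$. Therefore
\begin{equation}\label{eq:f}
|f(\theta)|\lesssim B(1+\eta^{-s})|\theta|^s\qquad\text{on all of }[-\pi,\pi].
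\end{equation}
Since $\mathrm{d}\xi=\mathbf{1}_{\I^c}\dd\xi+p\dd\theta+f\dd\theta$ and $\rho(0)=\sum_jc_j$,
\[
\ip{g_0^\epsilon}{\phi}-\rho(0)=\int_{\I^c}K_\epsilon(-\theta)\dd\xi(\theta)+\sum_{j=0}^nc_j\left(\int_{-\pi}^\pi K_\epsilon(-\theta)e^{ij\theta}\dd\theta-1\right)+\int_{-\pi}^\pi K_\epsilon(-\theta)f(\theta)\dd\theta.
\]
By \eqref{eq:decay}, the first term has modulus at most $C_K\epsilon^m\|\xi\|/(\epsilon+\eta)^{m+1}$. By \eqref{eq:fourier}, the second is $\lesssim B\epsilon^m\llog\lesssim B\delta$. By \eqref{eq:decay} and \eqref{eq:f}, the third is
\[
\lesssim B(1+\eta^{-s})\,\epsilon^m\int_0^\pi(\epsilon+t)^{s-m-1}\dd t\lesssim B(1+\eta^{-s})\,\delta.
\]
This proves \eqref{eq:rate}, and hence convergence if $s>0$. If $s=0$, the first two terms still tend to zero. The third is at most $C_K\int_{|t|\le\pi/\epsilon}(1+|t|)^{-m-1}|f(\epsilon t)|\dd t$. This tends to zero by dominated convergence, because $f$ is bounded and continuous at $0$, with $f(0)=0$.
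\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Define $L_\theta(\phi)=\lim_{\epsilon\downarrow0}\ip{g_\theta^\epsilon}{\phi}$ on the subspace $D_\theta\subset\Ss$ where this limit exists. By (i), if $\phi$ is regular at $\theta$, then $\phi\in D_\theta$ and $L_\theta(\phi)=\rho_{g,\phi}(\theta)$.

\emph{The eigenvalue equation.} Let $\lambda=e^{i\theta}$. By \eqref{eq:decay}, $|t||K_\epsilon(t)|$ is bounded by $C_K$ and tends to zero for every $t$. Dominated convergence gives
\[
\|(\K-\lambda)g_\theta^\epsilon\|^2=\int_\pp|e^{i\varphi}-e^{i\theta}|^2\,|K_\epsilon(\theta-\varphi)|^2\dd\xi_g(\varphi)\longrightarrow0.
\]
Hence $\ip{g_\theta^\epsilon}{\phi-\overline{\lambda}\K\phi}=\ip{(\K-\lambda)g_\theta^\epsilon}{\K\phi}\to0$ for all $\phi\in\Ss$. So $D_\theta$ contains $(I-\overline{\lambda}\K)\Ss$, and $L_\theta$ vanishes there. If $L_\theta$ is continuous, any Hahn--Banach extension $v_\theta\in\Ss^*$ therefore satisfies \eqref{eq:eig}.

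\emph{Continuity.} With the notation of \eqref{eq:nuclear},
\[
|L_\theta(\phi)|\le b(\theta)\,q(\phi)\quad\text{for }\phi\in D_\theta,\qquad\text{where}\quad b(\theta)=\liminf_{k\to\infty}\sum_j\big|\ip{g_\theta^{1/k}}{e_j}\big|.
\]
Fatou's lemma and the bound $\|K_\epsilon*\xi\|_{L^1}\le(2C_K/m)\|\xi\|$ give
\[
\int_{-\pi}^\pi b(\theta)\dd\theta\le\frac{2C_K}{m}\,\|g\|\sum_j\|e_j\|<\infty.
\]
Thus $L_\theta$ is continuous for almost every $\theta$. It is also continuous whenever $D_\theta=\Ss$, by the Banach--Steinhaus theorem.

\emph{Normalization.} If $\rho_g(\theta)>0$ and $L_\theta$ is continuous, put $\theta$ in $\Theta$ and set $u_\theta=v_\theta/\rho_g(\theta)$. Then \eqref{eq:identify} holds. It remains to cover almost all of $Z=\{\rho_g=0\}$. Put in $\Theta$ the points of $Z$ that lie in the support of the measure $\mathbf{1}_Z\dd\theta$, and set $u_\theta=0$ at these points. If $\phi$ is regular at such a point $\theta_0$, then $\xi_g(Z\cap\I)=0$, so $\rho_{g,\phi}=0$ almost everywhere on $Z\cap\I$. This set meets every neighborhood of $\theta_0$ in positive measure. By continuity, $\rho_{g,\phi}(\theta_0)=0$, which is \eqref{eq:identify}.
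\end{proof}

\section{Convergence of the mpEDMD resolvent}\label{app:res}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Fix $N$, and let $P$ be the orthogonal projection onto $V_N$. By \eqref{eq:quad} and \eqref{eq:polar}, the matrices $\mathbf{K}$ stay bounded as $M\to\infty$. Pass to a subsequence that realizes the $\limsup$ and along which $\mathbf{K}$ converges. By \eqref{eq:polar}, the limit represents a unitary operator $U$ on $V_N$ for which $Q=U^*P\K|_{V_N}$ is positive semidefinite. As $Q$ is a contraction, $Q^2\preceq Q$. Hence, for $f\in V_N$,
\[
\|(\K-U)f\|^2=2\|f\|^2-2\ip{Qf}{f}\le2\|\K f\|^2-2\|P\K f\|^2=2\operatorname{dist}(\K f,V_N)^2.
\]
Take $h=(\K-z)^{-1}g$ and $f=Ph$. As $N\to\infty$, we have $f\to h$ and $\operatorname{dist}(\K f,V_N)\le\|f-h\|+\operatorname{dist}(\K h,V_N)\to0$. Thus $(U-z)f\to(\K-z)h=g$. Since $U$ is unitary, the $\limsup$ in the theorem equals
\[
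\|h-(U-z)^{-1}\Psi\mathbf{g}_N\|\le\|h-f\|+\frac{\|(U-z)f-\Psi\mathbf{g}_N\|}{\big|1-|z|\big|}\longrightarrow0.\qedhere
\]
\end{proof}

\end{document}
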